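\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{chunk}[thm]{\hspace*{-1.065ex}\bf}

\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\KZ}{\mathsf{Z}}
\newcommand{\KH}{\mathsf{H}}
\newcommand{\yields}{\rightsquigarrow}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\grade}{grade}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\coker}{coker}

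\begin{document}

\title[Sharp bounds for strongly-rigid modules]{Sharp bounds for detecting projective dimension by strongly-rigid modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Celikbas, Gheibi, Rahro Zargar and Sadeghi proved that the vanishing of a single $\Ext^n_R(M,N)$ forces $\pd(M)<n$ if $N$ is a rigid-test module and $n\geq\depth(N)$, or if $N$ is strongly-rigid and $n\geq\depth(R)$. We replace both bounds by smaller invariants. Over Cohen-Macaulay rings, we then determine all triples $(\dim(R),\depth(N),n)$ for which the conclusion holds for every strongly-rigid module $N$. To do so we construct a module of projective dimension two, over a complete intersection of codimension two, that is not Tor-rigid. It follows that strongly-rigid modules need not be Tor-rigid. We also show that Tor-rigidity does not ascend to the completion.
\end{abstract}

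\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
In this paper $(R,\fm,k)$ denotes a commutative Noetherian local ring, and modules are finitely generated.

One vanishing module $\Ext_R^n(M,k)$ is enough to give $\pd(M)\leq n-1$. Building on work of Auslander \cite{Au} and Jothilingam \cite{Jot}, Celikbas, Gheibi, Rahro Zargar and Sadeghi \cite[1.1 and 5.8]{CGZS} showed that $k$ can be replaced here by many other modules; see Section 2 for the terminology. Their theorem says that, if $M$ satisfies the Serre-type condition $(\widetilde{S}_r)$ for some $r\geq0$, and $\Ext^n_R(M,N)=0$ with $n\geq 1$ and $N\neq0$, then $\pd(M)\leq n-1$ in each of two cases:
\begin{itemize}
\item $N$ is strongly-rigid and $n\geq\depth(R)-r$;
\item $N$ is a rigid-test module and $n\geq\depth(N)-r$.
\end{itemize}
These are the bounds used in later work, such as \cite{HM,JM}.

Our first result contains both statements and needs no Serre condition. Put
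$$g(M,N)=\sup\{\grade(\fp,N)-\depth_{R_\fp}(M_\fp):\fp\in\Supp(M)\}.$$

\begin{thm}\label{introA}
Let $M$ and $N$ be nonzero $R$-modules with $\Ext^n_R(M,N)=0$ for some $n\geq1$. Then $\pd(M)\leq n-1$ in each of the following cases:
\begin{enumerate}[\rm(i)]
\item $N$ is strongly-rigid and $n\geq g(M,R)$ (e.g., $n\geq\dim(R)-\depth(M)$).
\item $N$ is a rigid-test module and $n\geq g(M,N)$.
\end{enumerate}
\end{thm}

The harder problem is whether the two cases really differ, that is, whether $n\geq\depth(N)$ suffices for all strongly-rigid modules $N$. This problem led to the question \cite[2.5]{CGZS} of whether strongly-rigid modules are Tor-rigid. The question is recorded as open in \cite{CT,CY,JM}; the answer is affirmative when $\depth(R)\leq1$, as noted in \cite{CY}. Our main result gives the exact range for strongly-rigid modules over Cohen-Macaulay rings.

\begin{thm}\label{introB}
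Let $d$, $t$ and $n$ be integers with $0\leq t\leq d$ and $n\geq1$. The following conditions are equivalent:
\begin{enumerate}[\rm(i)]
\item Whenever $R$ is a $d$-dimensional Cohen-Macaulay local ring, $N$ is a strongly-rigid $R$-module of depth $t$, and $\Ext^n_R(M,N)=0$, one has $\pd(M)\leq n-1$.
\item Whenever $R$ is a $d$-dimensional local complete intersection, $N$ is a strongly-rigid $R$-module of depth $t$, and $\Ext^n_R(M,N)=0$, one has $\pd(M)<\infty$.
\item Either $n\geq d$, or $n=t=d-1$.
\end{enumerate}
\end{thm}

The range $n\geq d$ is the one found in \cite{CGZS}. Thus exactly one further case is valid. In every other case even the finiteness of the projective dimension fails.

The obstruction is the failure of rigidity for modules of finite projective dimension. Lichtenbaum \cite[Theorem 3]{Li} proved that such modules are Tor-rigid over every hypersurface $k[\![x_1,\dots,x_m]\!]/(f)$. Heitmann \cite{He} gave a nonrigid module of projective dimension two, over a ring obtained from a generic free resolution. To our knowledge no example was known over a complete intersection; see \cite{CW} for a survey of rigidity over these rings. Our construction shows that Lichtenbaum's theorem already fails in codimension two.

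\begin{cor}\label{introC}
Let $k$ be a field and let
$$S=k[\![u_j,v_{1j},v_{2j}:1\leq j\leq4]\!]\Big/\Big(\sum_{j=1}^4v_{1j}u_j,\ \sum_{j=1}^4v_{2j}u_j\Big).$$
There are an $S$-module $T$ with a resolution $0\to S\to S^4\to S^8\to T\to0$ and an $S$-module $X$ of finite length such that $\Tor^S_1(T,X)=0\neq\Tor_2^S(T,X)$. Moreover $S$ has a strongly-rigid module that is not Tor-rigid.
\end{cor}

Theorem \ref{introA} is proved in Section 3. Section 4 contains the basic construction, an elementary induction on the number of variables of a power series ring. We prove Theorem \ref{introB} in Section 5 and draw consequences in Section 6. Appendix A answers, in the negative, two more questions from \cite{CGZS}: one on injective dimension and one on completion.

\section{Definitions}

\begin{chunk}\label{defs}
Let $N$ be an $R$-module. One calls $N$ \emph{Tor-rigid} \cite{Au} if, for all $R$-modules $Y$ and all $n\geq1$, the equality $\Tor_n^R(N,Y)=0$ implies $\Tor^R_{n+1}(N,Y)=0$. One calls $N$ \emph{strongly-rigid} \cite{DLM} if that equality implies $\pd(Y)<\infty$. A \emph{rigid-test} module \cite{CGZS} is a module with both properties.
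\end{chunk}

\begin{chunk}\label{summand}
For each $R$-module $L$ and each $s\geq0$, the module $L\oplus\Omega^sk$ is strongly-rigid. Indeed $\Tor_n^R(\Omega^sk,Y)\cong\Tor^R_{n+s}(k,Y)$ for $n\geq1$.
\end{chunk}

\begin{chunk}\label{grade}
We set $\depth(0)=\infty$. For a prime $\fq$ and a nonzero module $N$, one has $\grade(\fq,N)=\inf\{\depth(N_\fp):\fp\supseteq\fq\}$; see \cite[1.2.10]{BH}. We write $\grade(M)$ for the least $i$ with $\Ext^i_R(M,R)\neq0$. If $R$ is Cohen-Macaulay and $N$ is maximal Cohen-Macaulay, then $R$-regular sequences are $N$-regular, and so $\Ext^i_R(M,N)=0$ for $i<\grade(M)$.

A module $M$ satisfies $(\widetilde S_r)$ if $\depth(M_\fp)\geq\min\{r,\depth(R_\fp)\}$ for all primes $\fp$.
\end{chunk}

\begin{chunk}\label{transpose} (Auslander and Bridger \cite[2.8]{AB})
Let $F$ be a minimal free resolution of $M$, let $n\geq1$, and write $(-)^*=\Hom_R(-,R)$. The \emph{transpose} of $\Omega^nM$ is $T=\coker(F_n^*\to F_{n+1}^*)$. For each module $N$ there is an exact sequence
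$$\Tor_2^R(T,N)\to\Ext^n_R(M,R)\otimes_RN\to\Ext^n_R(M,N)\to\Tor_1^R(T,N)\to0.$$
Up to free summands, transposition commutes with localization and is an involution. In particular $T_\fp$ is free if and only if $\pd(M_\fp)\leq n$.
\end{chunk}

\begin{chunk}\label{depthformula} (Auslander \cite[1.2]{Au})
Let $T$ and $N$ be nonzero modules with $\pd(T)<\infty$, and let $h$ be the largest integer with $\Tor_h^R(T,N)\neq0$. If $h=0$ or $\depth(\Tor_h^R(T,N))\leq1$, then
$$\depth(N)=\pd(T)-h+\depth(\Tor^R_h(T,N)).$$
\end{chunk}

\begin{chunk}\label{acyclic} (Peskine and Szpiro \cite[I.1.8]{PS})
Let $0\to C_s\to\cdots\to C_0$ be a complex of $R$-modules. If $\depth(C_i)\geq i$ and $H_i(C)$ has finite length for all $i\geq1$, then $H_i(C)=0$ for all $i\geq1$.
\end{chunk}

\section{Projective dimension via strongly-rigid modules}

As in \cite{CGZS,Jot}, we pass from $M$ to the transpose of its $n$th syzygy. The improvement comes from working at the minimal primes of the nonfree locus.

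\begin{lem}\label{local}
Let $M$ and $N$ be nonzero $R$-modules, with $N$ strongly-rigid. Assume $\Ext^n_R(M,N)=0$ and $\pd(M)\geq n\geq1$. Let $T$ be the transpose of $\Omega^nM$. Then $\Tor^R_1(T,N)=0$ and $1\leq\pd(T)<\infty$. If $\fq$ is minimal among the primes at which $T$ is not free, then $\fq\in\Supp(M)$ and
$$n+\depth(M_\fq)<\pd(T_\fq).$$
\end{lem}

\begin{proof}
We have $\Tor_1^R(T,N)=0$ by (\ref{transpose}), and hence $\pd(T)<\infty$. If $T$ were free, then $\pd(M)=n$, and Nakayama's lemma would give $\Ext^n_R(M,N)\neq0$. So $T$ is not free.

Since $\pd(M_\fq)>n$, the prime $\fq$ is in $\Supp(M)$. To prove the inequality, we localize and assume $\fq=\fm$. Let $0\to P_s\to\cdots\to P_0$ be a minimal free resolution of $T$, where $1\leq s\leq\depth(R)$. The module $Y=\coker(P_0^*\to P_1^*)$ is isomorphic to $\Omega^nM$ up to free summands. Consider the complex
$$0\to Y\to P_2^*\to\cdots\to P_s^*\to0,$$
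with $Y$ in homological degree $s$. Its homology in degree $i$, for $1\leq i\leq s$, is $\Ext^{s+1-i}_R(T,R)$, which has finite length.

Suppose $n+\depth(M)\geq s$. The depth lemma gives $\depth(\Omega^nM)\geq s$, and so $\depth(Y)\geq s$. Then (\ref{acyclic}) yields $\Ext^s_R(T,R)=0$, which contradicts $\pd(T)=s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{introA}]
Suppose $\pd(M)\geq n$, and take $T$ and $\fq$ as in Lemma \ref{local}. For each prime $\fp\supseteq\fq$ we have
$$n+\depth(M_\fq)<\pd(T_\fq)\leq\pd(T_\fp)\leq\depth(R_\fp).$$
Hence $n<g(M,R)$ by (\ref{grade}). This proves (i); for the parenthetical case, see Remark \ref{compare}.

If $N$ is also Tor-rigid, then $\Tor^R_i(T,N)=0$ for all $i\geq1$. So (\ref{depthformula}) gives $\pd(T_\fp)\leq\depth(N_\fp)$ for each $\fp\supseteq\fq$; this is trivial when $N_\fp=0$. Hence $n<g(M,N)$, which proves (ii).
\end{proof}

\begin{rmk}\label{compare}
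Let $M$ satisfy $(\widetilde S_r)$. At each prime, either $\depth(M_\fp)\geq r$ or $\depth(M_\fp)\geq\grade(\fp,R)$. Thus $g(M,R)\leq\max\{0,\depth(R)-r\}$. For a nonzero Tor-rigid module $N$ one has $\grade(\fp,N)\leq\grade(\fp,R)$ by \cite[4.6]{CGZS}, and so $g(M,N)\leq\max\{0,\depth(N)-r\}$. Therefore Theorem \ref{introA} implies the two statements quoted in the introduction.

The standard inequalities $\grade(\fp,R)\leq\dim(R)-\dim(R/\fp)$ and $\depth(M)\leq\depth(M_\fp)+\dim(R/\fp)$ give $g(M,R)\leq\dim(R)-\depth(M)$.

For example, let $R$ be Cohen-Macaulay of dimension $d\geq2$, let $Y$ and $N$ be maximal Cohen-Macaulay with $N$ strongly-rigid, and let $M=Y/xY$ for a non-zerodivisor $x\in\fm$. Then $M$ fails $(\widetilde S_1)$, so the bounds of \cite{CGZS} require $n\geq d$. Theorem \ref{introA} applies to every $n\geq1$.
\end{rmk}

Next we treat the exceptional case in Theorem \ref{introB}.

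\begin{prop}\label{exceptional}
Let $R$ be Cohen-Macaulay of dimension $d\geq2$, and let $N$ be a strongly-rigid module of depth $d-1$. If $\Ext^{d-1}_R(M,N)=0$, then $\pd(M)\leq d-2$.
\end{prop}

\begin{proof}
Suppose not, and apply Lemma \ref{local} with $n=d-1$. Each prime $\fq$ as in that lemma satisfies $d\leq\pd(T_\fq)\leq\dim(R_\fq)$. Thus $\pd(T)=d$ and $T$ is locally free on the punctured spectrum. Let $h$ be as in (\ref{depthformula}). As $\depth(N)<\pd(T)$, we have $h>0$. So $\Tor^R_h(T,N)$ has finite length, and (\ref{depthformula}) gives $h=1$. This contradicts $\Tor^R_1(T,N)=0$.
\end{proof}

\section{Koszul cycles of modules of finite length}

In this section $k$ is a field, $Q=k[\![u_1,\dots,u_e]\!]$ with $e\geq0$, $\fn$ is the maximal ideal of $Q$, and $Q_s=Q/\fn^s$. Exponents on modules denote direct sums. We look for a module of finite length whose first Koszul homology is covered by two copies of the module itself.

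\begin{chunk}\label{koszul}
For a $Q$-module $W$, put $\KZ(W)=\{(w_j)\in W^e:\sum u_jw_j=0\}$. Let $\KH(W)=H_1(u_1,\dots,u_e;W)$ be its quotient by the Koszul boundaries. This quotient is a $k$-vector space.

Let $W=Q^m/G$, and let $\mathbf y$ be a $Q$-regular sequence with $G\subseteq(\mathbf y)Q^m$. The connecting map $(\overline{w}_j)\mapsto\sum y_jw_j$ is an isomorphism
\begin{equation}\tag{\ref{koszul}.1}
H_1(\mathbf y;W)\cong G/(\mathbf y)G.
\end{equation}
In particular, if $G\subseteq\fn^{s+1}Q^m$ and $G$ is generated by $r$ elements, then $\KH(W)$ is spanned by the classes of $r$ elements of $\KZ(\fn^sW)$.
\end{chunk}

\begin{chunk}\label{relation}
Let $D$ and $A$ be $Q$-modules of finite length. We write $D\yields A$ if there are a $Q$-module $W$ of finite length, a submodule $U\subseteq W$, and a $Q$-linear map
$$\Phi\colon(W/U)^2\oplus D\longrightarrow\KZ(U)\oplus A$$
whose composite with the natural map $\KZ(U)\oplus A\to\KH(W)\oplus A$ is surjective.
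\end{chunk}

Our goal is to prove $0\yields k$. We begin with the formal properties of this relation.

\begin{lem}\label{formal}
The following hold for $Q$-modules of finite length.
\begin{enumerate}[\rm(i)]
\item If $A$ is a quotient of $D$, then $D\yields A$.
\item If $D\yields A$ and $D'\yields A'$, then $D\oplus D'\yields A\oplus A'$.
\item If $D\yields A$ and $A\yields B$, then $D\yields B$.
\item If $k^a\yields k^b$ for some $b>a$, then $0\yields k$.
\end{enumerate}
\end{lem}

\begin{proof}
For (i) take $W=0$, and for (ii) take direct sums.

For (iii), let $(W_1,U_1,\Phi_1)$ and $(W_2,U_2,\Phi_2)$ give the two relations, and put $V_i=W_i/U_i$. Use $W_1\oplus W_2$, its submodule $U_1\oplus U_2$, and the composite
$$V_2^2\oplus V_1^2\oplus D\longrightarrow V_2^2\oplus\KZ(U_1)\oplus A\longrightarrow\KZ(U_1)\oplus\KZ(U_2)\oplus B.$$
The first arrow applies $\Phi_1$ to $V_1^2\oplus D$, and the second applies $\Phi_2$ to $V_2^2\oplus A$. When each $\KZ(U_i)$ is replaced by $\KH(W_i)$, both arrows become surjective.

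For (iv), let $(W,U,\Phi)$ give $k^a\yields k^b$, and let $\alpha$ be the first component of $\Phi$. Put $E=(W/U)^2\otimes_Qk$. Then $\Phi$ induces a surjection $E\oplus k^a\to\KH(W)\oplus k^b$, so that $\dim_kE>\dim_k\KH(W)$. Let $\alpha_1\colon E\to\KH(W)$ and $\alpha_2\colon k^a\to\KH(W)$ be the maps induced by $\alpha$. Then $\alpha_2$ maps onto $\coker(\alpha_1)$, and $\dim_k\ker(\alpha_1)>\dim_k\coker(\alpha_1)$.

We can therefore choose a linear map $\sigma\colon E\to k^a$ that vanishes on a complement of $\ker(\alpha_1)$, and such that $\alpha_2\sigma$ maps $\ker(\alpha_1)$ onto $\coker(\alpha_1)$. Now $\alpha_1+\alpha_2\sigma\colon E\to\KH(W)$ is surjective, and its kernel is nonzero. Choose $\rho\colon E\to k$ that is nonzero on this kernel. The map $x\mapsto(\alpha(x,\sigma(\overline x)),\rho(\overline x))$ on $(W/U)^2$ gives $0\yields k$.
\end{proof}

\begin{lem}\label{gain}
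Assume $e\geq1$, and let $s\geq1$.
\begin{enumerate}[\rm(i)]
\item There is an integer $c$, depending on $s$, such that $k^c\yields Q_s$.
\item There is an integer $s'\geq1$ such that $(Q_{s'})^{2e-1}\yields(Q_s)^{2e}$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Take $W=Q_{s+1}$, $U=\fn^sW$ and $D=\KZ(U)$. Then $D$ is a $k$-vector space, and it maps onto $\KH(W)$ by (\ref{koszul}). Moreover $(W/U)^2$ maps onto $Q_s$.

(ii) Consider the $e\times(2e-1)$ matrix whose $i$th row has $u_1^{s+1},\dots,u_e^{s+1}$ in the columns $i,\dots,i+e-1$, and zeros elsewhere. Let $W$ be its cokernel. Given a prime $\fp\neq\fn$, let $j$ be the least index with $u_j\notin\fp$. Modulo $\fp$, the columns $j,\dots,j+e-1$ form a triangular matrix with diagonal entries $u_j^{s+1}$. So $W_\fp=0$, and hence $\fn^{s'}W=0$ for some $s'$.

Put $U=\fn^sW$. By (\ref{koszul}), there is a map $(Q_{s'})^{2e-1}\to\KZ(U)$ that induces a surjection onto $\KH(W)$. Take for $\Phi$ its direct sum with the isomorphism $(W/U)^2\cong(Q_s)^{2e}$.
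\end{proof}

Part (ii) gains one generator, at the price of a larger exponent $s'$. The key point is that the integer $c$ in part (i) can be chosen independently of the exponent.

\begin{lem}\label{uniform}
Assume $e\geq1$, and that $0\yields k$ holds over the power series ring in $e-1$ variables. Then there is an integer $c$ such that, over $Q$, one has $k^c\yields Q_s$ for all $s\geq1$.
\end{lem}

\begin{proof}
Let $(W_0,U_0,\Phi_0)$ give $0\yields k$ in $e-1$ variables, and let $\lambda\geq1$ be the length of $W_0$. For a vector $a=(a_1,\dots,a_e)$ of positive integers, put $B(a)=Q/(u_1^{a_1},\dots,u_e^{a_e})$. We claim that, for each index $j$,
\begin{equation}\tag{\ref{uniform}.1}
B(a')^\lambda\yields B(a),\quad\text{where }a'_j=1\text{ and }a'_i=\lambda a_i\text{ for }i\neq j.
\end{equation}

Grant the claim and apply it for $j=1,\dots,e$ in turn. By Lemma \ref{formal} we get
$$B(\lambda^{e-1},\dots,\lambda,1)^{\lambda^e}\yields B(a).$$
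The module on the left does not depend on $a$, and it is a quotient of $(Q_{s_0})^{\lambda^e}$ for some $s_0$. So Lemmas \ref{gain}(i) and \ref{formal} give one integer $c$ with $k^c\yields B(a)$ for all $a$. Since $Q_s$ is a quotient of $B(s,\dots,s)$, the lemma follows. We now prove (\ref{uniform}.1) in two steps.

\emph{Step 1.} Let $Q'=k[\![u_i:i\neq j]\!]$, and write $\KZ'$ and $\KH'$ for the functors of (\ref{koszul}) over $Q'$. Regard $(W_0,U_0,\Phi_0)$ as defined over $Q'$. Let $X\subseteq Y$ be obtained from $U_0\subseteq W_0$ by base change along the finite free map $Q'\to Q'$, $u_i\mapsto u_i^{a_i}$. Then $Y$ has finite length and is killed by $u_i^{\lambda a_i}$ for each $i\neq j$. Also $X\oplus Y/X$ is generated by $\lambda$ elements, because $U_0\oplus W_0/U_0$ has length $\lambda$.

Put $\mathbf y=(u_i^{a_i})_{i\neq j}$ and $B'=Q'/(\mathbf y)$. By flatness, the base change of $\Phi_0$ is a map from $(Y/X)^2$ to $Z_1(\mathbf y;X)\oplus B'$, where $Z_1$ denotes Koszul cycles, and it induces a surjection onto $H_1(\mathbf y;Y)\oplus B'$.

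The rule $(w_i)\mapsto(u_i^{a_i-1}w_i)$ defines compatible maps $Z_1(\mathbf y;X)\to\KZ'(X)$ and $H_1(\mathbf y;Y)\to\KH'(Y)$. The second one is surjective. Indeed, base change of a minimal presentation of $W_0$ gives $Y=(Q')^m/G$ with $G\subseteq(\mathbf y)(Q')^m$. Under (\ref{koszul}.1), the map is the projection $G/(\mathbf y)G\to G\otimes_{Q'}k$. Thus we obtain a $Q'$-linear map
$$\Psi\colon(Y/X)^2\longrightarrow\KZ'(X)\oplus B'$$
that induces a surjection onto $\KH'(Y)\oplus B'$.

\emph{Step 2.} Write $z=u_j$ and $b=a_j$, so that $Q=Q'[\![z]\!]$. Define $Q$-modules
$$E=z^bX[\![z]\!]+z^{b+1}Y[\![z]\!],\qquad W=Y[\![z]\!]/E,\qquad U=(X[\![z]\!]+z^bY[\![z]\!])/E.$$
Then $W$ has finite length and $W/U=(Y/X)\otimes_{Q'}Q/(z^b)$. There is a natural map $X\otimes_{Q'}Q/(z^b)\to U$. Tensor $\Psi$ with $Q/(z^b)$ and insert zero as the $j$th coordinate of each cycle. This gives a $Q$-linear map
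$$\Phi_1\colon(W/U)^2\longrightarrow\KZ(U)\oplus B(a).$$
By Step 1, and since $z$ kills $\KH(W)$, the image of $\Phi_1$ in $\KH(W)\oplus B(a)$ is $I\oplus B(a)$, where $I$ is the image of $\KH'(Y)\to\KH(W)$.

The element $z$ is regular on $Y[\![z]\!]$, with quotient $Y$. So the natural map $\KH'(Y)\to\KH(Y[\![z]\!])$ is bijective. Hence $I$ is the kernel of the connecting map
$$\delta\colon\KH(W)\longrightarrow E/\fn E$$
of the sequence $0\to E\to Y[\![z]\!]\to W\to0$.

Let $D=X\oplus Y/X$, with $z$ acting as zero. By Step 1, $D$ is a quotient of $B(a')^\lambda$. For $x\in X$ and $y\in Y$, the element $z^{b-1}x+z^by$ of $U$ is killed by $z$ and depends only on $(x,\overline y)\in D$. Placing it in the $j$th coordinate, with zeros elsewhere, defines a $Q$-linear map $\Phi_2\colon D\to\KZ(U)$.

The map $\delta$ sends the class of $\Phi_2(x,\overline y)$ to the class of $z^bx+z^{b+1}y$. Every element of $E/\fn E$ has this form, because $z^{b+2}Y[\![z]\!]\subseteq zE$. So $I$ and the image of $\Phi_2$ span $\KH(W)$. Therefore $\Phi_1$ and $\Phi_2$ together give $D\yields B(a)$, and (\ref{uniform}.1) follows from Lemma \ref{formal}(i) and (iii).
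\end{proof}

\begin{prop}\label{key}
For each $e\geq0$, one has $0\yields k$ over $Q$.
\end{prop}

\begin{proof}
If $e=0$, then $\KH=0$ and we take $W=k$, $U=0$. Let $e\geq1$. By induction, we have an integer $c$ as in Lemma \ref{uniform}. Start from $Q_1=k$ and apply Lemma \ref{gain}(ii) $r$ times. Using Lemma \ref{formal}, we get an integer $s$, depending on $r$, such that
$$k^{c(2e-1)^r}\yields(Q_s)^{(2e-1)^r}\yields k^{(2e)^r}.$$
For large $r$ we have $(2e)^r>c(2e-1)^r$. Now apply Lemma \ref{formal}(iii) and (iv).
\end{proof}

\section{Main theorem}

We now turn Proposition \ref{key} into a vanishing statement over a complete intersection, and deduce Theorem \ref{introB}.

\begin{chunk}\label{generic}
Let $k$ be a field and $e\geq2$. Put
$$S=k[\![u_j,v_{1j},v_{2j}:1\leq j\leq e]\!]/(f_1,f_2),\qquad f_i=\sum_{j=1}^ev_{ij}u_j,$$
and $M=S/(u_1,\dots,u_e)$. The quadric $f_1$ is irreducible and does not divide $f_2$. So $S$ is a complete intersection of codimension two and dimension $3e-2$. The ring $M$ is regular of dimension $2e$, and hence $\grade(M)=e-2$.

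Both $f_1,f_2$ and $u_1,\dots,u_e$ are regular sequences in the power series ring. By Tate's theorem \cite[Theorem 4]{Ta}, $M$ has the free resolution
$$F=S\langle\varepsilon_1,\dots,\varepsilon_e,\tau_1,\tau_2\rangle,\qquad\partial\varepsilon_j=u_j,\quad\partial\tau_i=\sum_jv_{ij}\varepsilon_j.$$
Here the $\varepsilon_j$ are exterior variables of degree one and the $\tau_i$ are divided power variables of degree two. The elements $\varepsilon_J\tau_1^{(a)}\tau_2^{(b)}$, with $J\subseteq\{1,\dots,e\}$ and $a,b\geq0$, form a basis. The resolution is minimal, and so $\pd_S(M)=\infty$.
\end{chunk}

\begin{prop}\label{degreeone}
In the setting of (\ref{generic}), there is an $S$-module $X$ of finite length with the following properties:
\begin{enumerate}[\rm(i)]
\item $\Ext^1_S(M,X)=0$.
\item There are an $S$-linear map $\pi\colon X\to k$ and an element $x\in X$ with $\pi(x)=1$ and $u_jx=0$ for all $j$.
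\end{enumerate}
\end{prop}

\begin{proof}
By Proposition \ref{key} and Lemma \ref{formal}(ii), there is a triple $(W_1,U_1,\Phi)$ giving $0\yields k^e$ over $Q=k[\![u_1,\dots,u_e]\!]$. Put $W=W_1\oplus k$ and $U=U_1\oplus k$. Since $\KZ(k)=\KH(k)=k^e$, we can regard $\Phi$ as a map $(W/U)^2\to\KZ(U)$ that induces a surjection onto $\KH(W)$.

Let $v_{ij}$ act on $W$ as the composite
$$W\longrightarrow W/U\longrightarrow(W/U)^2\xrightarrow{\ \Phi\ }\KZ(U)\longrightarrow U\subseteq W,$$
where the second arrow is the $i$th inclusion and the last arrow is the $j$th coordinate. These operators are $Q$-linear. The product of any two of them is zero, so they commute and are nilpotent. As $\Phi$ takes values in cycles, $\sum_ju_jv_{ij}=0$ for $i=1,2$. Thus $W$ is an $S$-module of finite length.

The image of $F_2\otimes_SW\to F_1\otimes_SW=W^e$ is the sum of the Koszul boundaries and the image of $\Phi$. This sum is $\KZ(W)$, and so $\Tor_1^S(M,W)=0$. Hence $X=\Hom_k(W,k)$ satisfies (i).

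The summand $k$ of $W$ lies in $U$, so it is an $S$-submodule. Let $\pi$ be restriction to it, and let $x\colon W\to k$ be the projection with kernel $W_1$. Then (ii) holds because $\fn W\subseteq W_1$.
\end{proof}

The vanishing can be moved to any degree while the depth stays zero.

\begin{thm}\label{construction}
Let $n\geq1$ and $e\geq n+3$, and let $S$ and $M$ be as in (\ref{generic}). Let $\fa$ be the ideal of $S$ generated by $u_1$, $u_2$ and all the $v_{ij}$. There is an $S$-module $L$, killed by a power of $\fa$, such that $\depth(L)=0$ and $\Ext^n_S(M,L)=0$.
\end{thm}

\begin{proof}
For an element $y$ of an $S$-module $Y$, let $[J,y]\in\Hom_S(F_{|J|},Y)$ send $\varepsilon_J$ to $y$ and the other basis elements to zero. Its coboundary has the following values, and vanishes on all other basis elements:
\begin{equation}\tag{\ref{construction}.1}
\varepsilon_{J\cup\{l\}}\mapsto\pm u_ly\quad(l\notin J),\qquad\varepsilon_{J\setminus\{l\}}\tau_i\mapsto\pm v_{il}y\quad(l\in J,\ i=1,2).
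\end{equation}

Let $C=k[u_1,u_2]/(u_1^2,u_2^2)$. Make it an $S$-algebra by sending $u_i$ and $v_{ii}$ to $u_i$ for $i=1,2$, and all other variables to zero. Then $F\otimes_SC$ is the tensor product of the Tate resolution of $k$ over $C$ with the exterior algebra on $\varepsilon_3,\dots,\varepsilon_e$, and the latter has zero differential. The ring $C$ is self-injective, with socle generated by $u_1u_2$. Therefore $\Ext^n_S(M,C)$ is spanned by the classes of
\begin{equation}\tag{\ref{construction}.2}
[J,u_1u_2],\qquad J\subseteq\{3,\dots,e\},\quad|J|=n.
\end{equation}
We will kill these classes by forming an extension.

Fix such a set $J$, choose $j\in J$, and put $I=J\setminus\{j\}$. Let $S_I$, $M_I$ and $F_I$ be defined as in (\ref{generic}), using only the variables $u_l$, $v_{1l}$, $v_{2l}$ with $l\notin I$. Let $X$, $\pi$ and $x$ be given by Proposition \ref{degreeone} over $S_I$. Put
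$$L_J=X[\![u_l:l\in I]\!].$$
This is a module over $S/(v_{1l},v_{2l}:l\in I)=S_I[\![u_l:l\in I]\!]$, and a power of $\fa$ kills it. Over this quotient ring, $F$ becomes the tensor product of $F_I$ with the Koszul complex on $(u_l)_{l\in I}$. The Koszul cohomology of $L_J$ on that sequence is $X$, concentrated in degree $|I|=n-1$. Consequently
$$\Ext^n_S(M,L_J)\cong\Ext^1_{S_I}(M_I,X)=0.$$

Let $p\colon L_J\to k$ take the constant term and then apply $\pi$. By (\ref{construction}.1), $[I,x]$ is a cocycle with values in $L_J$, and $p$ sends it to $[I,1]$. Consider the exact sequence of $S$-modules
$$0\to k\xrightarrow{\,u_j\,}k[u_j]/(u_j^2)\to k\to0,$$
where all variables other than $u_j$ act as zero. By (\ref{construction}.1) again, its connecting map sends $[I,1]$ to $\pm[J,1]$. Pull this sequence back along $p$, and push it out along $k\to C$, $1\mapsto u_1u_2$. We get a class $\eta_J\in\Ext^1_S(L_J,C)$ whose connecting map sends $[I,x]$ to $\pm[J,u_1u_2]$.

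The classes $\eta_J$ define an extension $0\to C\to L\to\bigoplus_JL_J\to0$, and hence an exact sequence
$$\bigoplus_J\Ext^{n-1}_S(M,L_J)\to\Ext^n_S(M,C)\to\Ext^n_S(M,L)\to0.$$
The first map is surjective by (\ref{construction}.2), so $\Ext^n_S(M,L)=0$. A power of $\fa$ kills $L$, and $\depth(L)=0$ because $C\subseteq L$.
\end{proof}

\begin{chunk}\label{cut}
Let $1\leq n<d$. Then there are a $d$-dimensional local complete intersection $R$, an $R$-module $\overline M$ of finite length and an $R$-module $L$ of depth zero, such that $\pd_R(\overline M)=\infty$ and $\Ext^n_R(\overline M,L)=0$.

To see this, apply Theorem \ref{construction} with $e=d+2$. Since $\dim(S/\fa)=e-2$, we have $\grade(\fa,S)=2e$. The image of $\fa$ in the regular ring $M$ is its maximal ideal, so $\grade(\fa,M)=2e$ as well. Thus the annihilator of $L$ contains a sequence $\mathbf g$ of length $2e$ that is regular on $S\oplus M$. Put $R=S/(\mathbf g)$ and $\overline M=M/(\mathbf g)M$. Then $\dim(R)=d$, the module $\overline M$ has finite length, and $F\otimes_SR$ is its minimal free resolution. So $\pd_R(\overline M)=\infty$ and $\Ext^n_R(\overline M,L)\cong\Ext^n_S(M,L)=0$.
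\end{chunk}

\begin{proof}[Proof of Theorem \ref{introB}]
Condition (iii) implies (i) by Theorem \ref{introA}(i) and Proposition \ref{exceptional}. Clearly (i) implies (ii). We assume that (iii) fails, so in particular $n<d$, and show that (ii) fails.

If $t>n$, let $R$ be a singular hypersurface of dimension $d$, and take $M=k$ and $N=\Omega^tk$. Then $N$ is strongly-rigid of depth $t$, $\Ext^n_R(M,N)=0$, and $\pd(M)=\infty$.

Now let $t\leq n$. Say that $(R,M,L)$ has \emph{type} $(d,t,n)$ if $R$ is a $d$-dimensional local complete intersection and
$$\depth(L)=t,\qquad\Ext^n_R(M,L)=0,\qquad\grade(M)>n,\qquad\pd(M)=\infty.$$
It suffices to find such a triple. Indeed, $N=L\oplus\Omega^dk$ is then strongly-rigid of depth $t$, and $\Ext^n_R(M,N)=0$; see (\ref{summand}) and (\ref{grade}).

There are two ways to adjoin a variable to a triple of type $(d',t',n')$.
\begin{enumerate}[\rm(a)]
\item The triple $(R[\![z]\!],M,L[\![z]\!])$, where $zM=0$, has type $(d'+1,t'+1,n'+1)$. To check this, apply Rees's isomorphism $\Ext^{i+1}_{R[\![z]\!]}(M,Y[\![z]\!])\cong\Ext^i_R(M,Y)$ \cite[3.1.16]{BH} to $Y=L$, $R$ and $k$.
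\item The triple $(R[\![z]\!],M[\![z]\!],L[\![z]\!])$ has type $(d'+1,t'+1,n')$, by flatness.
\end{enumerate}
If $t<n$, then (\ref{cut}) provides a triple of type $(d-t,0,n-t)$, and we apply (a) $t$ times. If $t=n$, then $n\leq d-2$ because (iii) fails. So (\ref{cut}) provides a triple of type $(d-n,0,1)$. We apply (a) $n-1$ times, and then (b) once.
\end{proof}

\section{Corollaries of the main theorem}

For strongly-rigid modules, no bound that depends only on $\depth(N)$ is possible, even in codimension two.

\begin{cor}\label{codimtwo}
For each $n\geq1$ there are a complete intersection $S$ of codimension two, a cyclic $S$-module $M$ of infinite projective dimension, and a strongly-rigid $S$-module $N$ of depth zero, such that $\Ext^n_S(M,N)=0$.
\end{cor}

\begin{proof}
Take $e=n+3$ in Theorem \ref{construction}, so that $\grade(M)=n+1$. Put $N=L\oplus\Omega^{\dim(S)}k$, and use (\ref{summand}) and (\ref{grade}).
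\end{proof}

Over each ring, the question \cite[2.5]{CGZS} is equivalent to the classical rigidity problem.

\begin{prop}\label{equivalence}
The following conditions on a local ring $R$ are equivalent:
\begin{enumerate}[\rm(i)]
\item Every strongly-rigid $R$-module is Tor-rigid.
\item Every $R$-module of finite projective dimension is Tor-rigid.
\end{enumerate}
\end{prop}

\begin{proof}
Assume (ii). If $N$ is strongly-rigid and $\Tor_n^R(N,T)=0$ with $n\geq1$, then $\pd(T)<\infty$. So $\Tor_{n+1}^R(N,T)=0$.

Assume (i). Let $\pd(T)<\infty$ and $\Tor^R_n(T,L)=0$ with $n\geq1$. Put $d=\depth(R)$ and $N=L\oplus\Omega^dk$. As $\pd(T)\leq d$, we have $\Tor_n^R(T,N)=0$. By (\ref{summand}) and (i), $\Tor^R_{n+1}(T,N)=0$, and hence $\Tor^R_{n+1}(T,L)=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{introC}]
Take $e=4$ in (\ref{generic}), and let $X$ be as in Proposition \ref{degreeone}. The modules $F_0$, $F_1$, $F_2$ have ranks $1$, $4$, $8$. Since $\grade(M)=2$, the complex $0\to F_0^*\to F_1^*\to F_2^*$ resolves its cokernel $T$. Therefore
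$$\Tor^S_1(T,X)\cong\Ext^1_S(M,X)=0,\qquad\Tor^S_2(T,X)\cong\Hom_S(M,X)\neq0.$$
The last assertion follows from Proposition \ref{equivalence}; explicitly, $X\oplus\Omega^{10}k$ is strongly-rigid and not Tor-rigid.
\end{proof}

\begin{rmk}
By Lichtenbaum's theorem and Proposition \ref{equivalence}, strongly-rigid modules over $k[\![x_1,\dots,x_m]\!]/(f)$ are rigid-test modules. So, among complete intersections that are complete and contain a field, codimension two is the least possible in Corollaries \ref{introC} and \ref{codimtwo}. The reduction in (\ref{cut}) may raise the codimension. We do not know whether there is an example as in Corollary \ref{introC} whose dimension and codimension are both two.
\end{rmk}

\appendix
\section{Two examples of rigid-test modules}

It is asked in \cite[3.5]{CGZS} whether strongly-rigid modules also detect injective dimension: if $N$ is nonzero and strongly-rigid, and $\Ext^n_R(N,Y)=0$ for some $n\geq\depth(Y)$, must $\id(Y)$ be finite? It is asked in \cite[3.12]{CGZS} whether Tor-rigidity ascends to the completion. Both answers are negative, even for rigid-test modules over two-dimensional hypersurfaces.

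\begin{chunk}\label{node}
Let $H=k[\![x,y,z]\!]/(xy)$, $A=H/(x)$ and $B=A/zA$. The maps in the minimal resolution of $A$ alternate between $x$ and $y$. So, for an $H$-module $Y$ and $i\geq1$, the module $\Tor_i^H(A,Y)$ is $(0:_Yx)/yY$ if $i$ is odd, and $(0:_Yy)/xY$ if $i$ is even. Nakayama's lemma and the exact sequences
$$0\to A\xrightarrow{z}A\to B\to0,\qquad0\to B\xrightarrow{y}B\to k\to0$$
give the following facts.
\begin{enumerate}[\rm(i)]
\item If $\Tor^H_i(B,Y)=0$ with $i\geq1$, then $\Tor^H_i(A,Y)=0$ and $z$ acts injectively on $\Tor^H_{i-1}(A,Y)$.
\item If $\Tor^H_i(A,Y)$ vanishes for two consecutive positive values of $i$, then it vanishes for all $i\geq1$. In that case $\Tor_i^H(B,Y)=0$ for all $i\geq2$, and $\pd(Y)<\infty$.
\end{enumerate}
\end{chunk}

\begin{eg}
The $H$-module $N=A\oplus\Omega B$ is a rigid-test module, and $\Ext^n_H(N,A)=0$ for all odd $n\geq1$, although $\id(A)=\infty$.

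Suppose $\Tor_n^H(N,Y)=0$ with $n\geq1$. Then $\Tor_n^H(A,Y)=0=\Tor^H_{n+1}(B,Y)$. By (\ref{node})(i), $\Tor_{n+1}^H(A,Y)=0$. By (\ref{node})(ii), $\Tor_i^H(N,Y)=0$ for all $i\geq1$ and $\pd(Y)<\infty$. So $N$ is a rigid-test module.

For odd $n$, we have $\Ext^n_H(A,A)=0$ and $\Ext_H^{n+1}(A,A)\cong k[\![z]\!]$. As $z$ acts injectively on the latter, $\Ext^n_H(\Omega B,A)\cong\Ext_H^{n+1}(B,A)=0$. Finally $\id(A)=\infty$, because $H$ is Gorenstein and $\pd(A)=\infty$.
\end{eg}

The next example was suggested by Dao's work \cite{Da}, which relates rigidity over hypersurfaces to Hochster's theta pairing. We verify it directly.

\begin{eg}
Let $k$ be a field of characteristic different from two, and let $R$ be the localization of the domain $k[a,b,w]/(b^2-a^2-a^3)$ at $(a,b,w)$. Make $N=k[w]_{(w)}$ a cyclic $R$-module by
$$a\mapsto2w+w^2,\qquad b\mapsto(1+w)(2w+w^2),\qquad w\mapsto w.$$
Then $N$ is a rigid-test module over $R$, but $\widehat N$ is neither Tor-rigid nor strongly-rigid over $\widehat R$.

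Let $s\in k[\![a]\!]$ be the square root of $1+a$ with constant term $1$. The coordinates $x=b-as$, $y=b+as$ and $z=1+w-s$ identify $\widehat R$ with $H$, and $\widehat N$ with $B$. The modules $\Tor_i^H(A,H/(y))$, for $i=0,1,2$, are $k[\![z]\!]$, $0$, $k[\![z]\!]$. Thus $\Tor^H_1(B,H/(y))=0$ and $\Tor_2^H(B,H/(y))\cong k$. Since $\pd(H/(y))=\infty$, this proves the assertions about $\widehat N$.

To show that $N$ is a rigid-test module, it suffices, by passing to syzygies, to consider an $R$-module $Y_0$ with $\Tor^R_1(N,Y_0)=0$. Put $Y=\widehat{Y_0}$. By (\ref{node})(i), $\Tor^H_1(A,Y)=0$ and $z$ acts injectively on $Y/xY$. By (\ref{node})(ii), it remains to prove $\Tor_2^H(A,Y)=0$.

Put $Z=\Omega Y$ and $\fq=(x,y)$. Since $Z$ is extended from the domain $R$, it has the same rank $r$ at the two minimal primes of $H$. Since $\Tor_1^H(A,Y)=0$, the module $Z/xZ$ embeds in a free $A$-module. So $(Z/xZ)_\fq$ is free of rank $r$ over the discrete valuation ring $A_\fq$. Hence there is a surjection $H_\fq^r\to Z_\fq$. Its kernel vanishes at both associated primes of $H_\fq$, and so it is zero. Thus $Z_\fq$ is free and $\Tor_2^H(A,Y)_\fq=0$.

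The module $A$ is free at each prime that does not contain $\fq$. Therefore $\Tor_2^H(A,Y)$ has finite length. But $\Tor_2^H(A,Y)=(0:_Yy)/xY$ is a submodule of $Y/xY$, on which $z$ acts injectively. So it is zero.
\end{eg}

\end{document}
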